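\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Cubic graphs with the fewest matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cubic graph on $n$ vertices has at least $10^{n/4}$ matchings. Equality holds exactly when every component is $K_4$ or a necklace of diamonds.

Using the matching measure, we deduce that $K_4$ minimizes the monomer--dimer partition function per vertex among cubic graphs at every activity $0<\lambda\le 1$. This range is best possible, and the result settles the cubic case of a conjecture of Borb\'enyi and Csikv\'ari, who proved it for $\lambda<0.3575$.

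We also determine the infimum for activities slightly larger than $1$. There it is approached by long necklaces, and no finite graph attains it.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how few matchings a cubic graph can have. All graphs are finite and simple.

We write $v(G)$ and $e(G)$ for the order and the size of a graph $G$, and $m_k(G)$ for the number of its matchings with $k$ edges. The \emph{monomer--dimer partition function} at \emph{activity} $\lambda>0$ is
\[
M(G,\lambda)=\sum_{k\ge0}m_k(G)\lambda^k,
\]
and $\MM(G)=M(G,1)$ is the total number of matchings, the empty one included. These quantities are multiplicative over components, so graphs of different orders are compared by means of $M(G,\lambda)^{1/v(G)}$.

\subsection{Extremal regular graphs}

The maximum over $d$--regular graphs was found by E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts \cite{DJPR}.

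\begin{Th}[Davies--Jenssen--Perkins--Roberts]
If $G$ is $d$--regular and $\lambda>0$, then
\[
M(G,\lambda)^{1/v(G)}\le M(K_{d,d},\lambda)^{1/(2d)}.
\]
\end{Th}

The infimum over $d$--regular \emph{bipartite} graphs is known as well. By results of L.~Gurvits \cite{Gur} and P.~Csikv\'ari \cite{Csi}, it is approached by graphs of large girth. For $d=3$ and $\lambda=1$, the resulting bound is $\MM(G)\ge(16/5)^{v(G)/2}$, see \cite{ACFK}.

Odd cycles can push the number of matchings below this value. Indeed, $\MM(K_4)=10$, while $(16/5)^2=10.24$. For independent sets, the minimum over all $d$--regular graphs is attained by $K_{d+1}$, as J.~Cutler and A.~J.~Radcliffe \cite{CR} showed; see \cite{Zhao} for a survey. The corresponding inequality for matchings,
\begin{equation}\label{clique}
M(G,\lambda)^{1/v(G)}\ge M(K_{d+1},\lambda)^{1/(d+1)},
\end{equation}
was studied by M.~Borb\'enyi and P.~Csikv\'ari \cite{BC}.

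\begin{Th}[Borb\'enyi--Csikv\'ari]\label{BCthm}
Inequality \eqref{clique} holds for all $d$--regular graphs if $0<\lambda<(4d)^{-2}$. For $d=3$, it holds if $0<\lambda<0.3575$.
\end{Th}

They conjectured that \eqref{clique} is true for every $\lambda$ when $d$ is even. For odd $d$, they conjectured that it is true up to a threshold at which certain necklace graphs take over. For $d=3$, this threshold is $\lambda=1$.

\subsection{The total number of matchings}

A \emph{diamond} is a copy of $K_4$ with one edge removed. Its two vertices of degree $2$ are its \emph{tips}. The \emph{necklace} $N_k$ is the cubic graph obtained by arranging $k$ disjoint diamonds in a cycle and joining the second tip of each to the first tip of the next. In particular, $N_1=K_4$. Let $r(G)$ be the number of vertices of $G$ that lie in no diamond subgraph.

Our main result is the following.

\begin{Th}\label{main}
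Every cubic graph $G$ satisfies
\[
\MM(G)\ge 10^{v(G)/4}\exp\left(\frac{r(G)}{40000}\right).
\]
In particular, $\MM(G)\ge10^{v(G)/4}$. Here equality holds if and only if every component of $G$ is a necklace.
\end{Th}

Theorem~\ref{BCthm} was obtained by integrating polynomial approximations of the logarithm against the matching measure. For Theorem~\ref{main} there are infinitely many connected extremal graphs, and we argue differently. We work with a weighted count of matchings in subcubic graphs, for which the removal of a diamond is an identity. Triangles are removed at a controlled cost, and the triangle-free remainder is handled by correlation estimates.

\subsection{Other activities}

The matching measure, introduced by M.~Ab\'ert, P.~Csikv\'ari, P.~E.~Frenkel and G.~Kun \cite{ACFK}, allows us to pass from $\lambda=1$ to all smaller activities. The point is that the measure of $K_4$ lives on the square roots of just two numbers.

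\begin{Th}\label{below}
Let $G$ be a cubic graph and $0<\lambda<1$. Then
\[
M(G,\lambda)\ge(1+6\lambda+3\lambda^2)^{v(G)/4}=M(K_4,\lambda)^{v(G)/4},
\]
with equality if and only if every component of $G$ is $K_4$.
\end{Th}

Theorems~\ref{main} and~\ref{below} prove the conjecture of Borb\'enyi and Csikv\'ari for $d=3$. We do not prove it for any $d\ge4$.

Beyond the threshold, the nature of the answer changes. For $\lambda\ge1$, let $\Lambda(\lambda)$ be the larger root of
\[
z^2-(1+6\lambda+3\lambda^2)z+2\lambda^3(\lambda-1).
\]
Then $\Lambda(1)=10$, and $\Lambda(\lambda)<M(K_4,\lambda)$ for $\lambda>1$. It is the exponential growth rate of $M(N_k,\lambda)$, so \eqref{clique} fails for $d=3$ and every $\lambda>1$, as observed in \cite{BC}. We show that for a while nothing beats the long necklaces.

\begin{Th}\label{above}
There exists $\lambda_1>1$ such that for $1<\lambda\le\lambda_1$ we have
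\[
\inf_{G\ \mathrm{cubic}}M(G,\lambda)^{1/v(G)}=\Lambda(\lambda)^{1/4},
\]
and the infimum is not attained.
\end{Th}

\subsection{Structure of the paper}

Section~\ref{measure} recalls the matching measure and shows that, for a given cubic graph, inequality \eqref{clique} at one activity implies it at all smaller ones. It is not used in the proof of Theorem~\ref{main}.

Section~\ref{weights} sets up the weighted count and the estimates we need about it. Triangle-free graphs are treated in Section~\ref{trianglefree}. In Section~\ref{triangles}, we deal with triangles and diamonds and prove Theorem~\ref{main}. Section~\ref{necklaces} contains the proofs of Theorems~\ref{below} and~\ref{above}. We close with two questions in Section~\ref{problems}.

\section{The matching measure of a cubic graph}\label{measure}

\begin{Def}
The \emph{matching polynomial} of $G$ is
\[
\mu(G,x)=\sum_k(-1)^km_k(G)x^{v(G)-2k}.
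\]
The \emph{matching measure} $\rho_G$ is the probability measure that gives mass $1/v(G)$ to each of its roots, counted with multiplicity. We write $\nu_G$ for the image of $\rho_G$ under the map $x\mapsto x^2$.
\end{Def}

\begin{Th}[Heilmann and Lieb \cite{HL}]
For every graph $G$, the polynomial $\mu(G,x)$ has only real roots.
\end{Th}

Hence $\nu_G$ is supported on $[0,\infty)$. The nonzero roots come in pairs $\pm\sqrt{t_i}$, and $M(G,\lambda)=\prod_i(1+\lambda t_i)$. Therefore, as in \cite{ACFK},
\begin{equation}\label{logint}
\frac{\ln M(G,\lambda)}{v(G)}=\frac12\int\ln(1+\lambda t)\dd\nu_G(t).
\end{equation}
If $G$ is cubic of order $n$, then $m_1=3n/2$ and $m_2=\binom{m_1}{2}-3n$. So $\sum t_i=3n/2$ and $\sum t_i^2=m_1^2-2m_2=15n/2$, that is,
\begin{equation}\label{moments}
\int t\dd\nu_G(t)=3,\qquad\int t^2\dd\nu_G(t)=15.
\end{equation}
The measure $\nu_{K_4}$ is uniform on the two roots of $q(t)=t^2-6t+3$.

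\begin{Prop}\label{crossing}
For a cubic graph $G$, put
\[
F(\lambda)=\frac{\ln M(G,\lambda)}{v(G)}-\frac{\ln M(K_4,\lambda)}{4}.
\]
If $F(\lambda_0)\ge0$ for some $\lambda_0>0$, then either $F$ vanishes identically, or $F(\lambda)>0$ for all $0<\lambda<\lambda_0$.
\end{Prop}

\begin{proof}
Let $\sigma=\nu_G-\nu_{K_4}$. By \eqref{moments}, polynomials of degree at most $2$ have integral $0$ against $\sigma$. Set
\[
\kappa=\int t^3\dd\sigma(t),\qquad W(s)=\int\frac{q(t)^2}{s+t}\dd\nu_G(t)\qquad(s>0).
\]
We have
\[
\frac{q(-s)^2}{s+t}=\frac{q(-s)^2-q(t)^2}{s+t}+\frac{q(t)^2}{s+t}.
\]
The first term on the right is a cubic polynomial in $t$ with leading coefficient $-1$. The second one vanishes on the support of $\nu_{K_4}$. Thus
\[
\int\frac{\mathrm{d}\sigma(t)}{s+t}=\frac{W(s)-\kappa}{q(-s)^2}.
\]
Since $\ln(1+\lambda t)=\int_{1/\lambda}^\infty\left(\frac1s-\frac1{s+t}\right)\mathrm{d}s$, formula \eqref{logint} gives
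\begin{equation}\label{Fint}
2F(\lambda)=\int_{1/\lambda}^\infty\frac{\kappa-W(s)}{(s^2+6s+3)^2}\dd s.
\end{equation}

If $\nu_G$ is supported on the roots of $q$, then $\nu_G=\nu_{K_4}$, since the two measures have the same mean. In this case $F=0$.

Otherwise $W$ is strictly decreasing. Let $\lambda<\lambda_0$. If $W(1/\lambda)\le\kappa$, then the integrand in \eqref{Fint} is positive for $s>1/\lambda$, so $F(\lambda)>0$. If $W(1/\lambda)>\kappa$, then it is negative on $[1/\lambda_0,1/\lambda]$, so $F(\lambda)>F(\lambda_0)\ge0$.
\end{proof}

\section{Weighted matchings in subcubic graphs}\label{weights}

\subsection{The weights}

From here to the end of Section~\ref{triangles}, the activity is $1$ and $H$ is a graph of maximum degree at most $3$. We write $\Gamma(w)$ for the set of neighbors of $w$ and $d(w)$ for its degree. We abbreviate $S\cup\{w\}$ to $S+w$.

\begin{Def}
The \emph{weight} of a vertex $w$ of $H$ is
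\[
x_w=1+\frac{3-d(w)}2.
\]
For $S\subseteq V(H)$, let
\[
Z_H(S)=\sum_{M}\ \prod_{w\notin S\cup V(M)}x_w,
\]
where $M$ runs over the matchings of $H-S$. Put $Z_H=Z_H(\emptyset)$ and
\[
\Phi(H)=\left(\frac25\right)^{v(H)}\left(\frac54\right)^{e(H)}Z_H,\qquad h(H)=3v(H)-2e(H).
\]
\end{Def}

One may picture $3-d(w)$ dangling edges of weight $1/2$ at each vertex $w$. Then $h(H)$ is the number of dangling edges. Note that $Z_H(S)$ uses the weights of $H$, whereas $Z_{H-S}$ uses those of $H-S$: a vertex gains weight $1/2$ for each edge it loses.

The function $\Phi$ is multiplicative over components, and it equals $1$ on the graph with no vertices. For a cubic graph $G$,
\begin{equation}\label{cubicPhi}
\Phi(G)=\left(\frac5{16}\right)^{v(G)/2}\MM(G).
\end{equation}
In particular, $\Phi(K_4)=125/128$.

\begin{Rem}
The number $\Phi(H)$ is the ratio of $Z_H$ to its Bethe approximation, the quantity expanded in the loop calculus of M.~Chertkov and V.~Chernyak \cite{CC}. This explains the constants, but we shall not use it.
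\end{Rem}

\subsection{Ratios and influences}

For $w\notin S$, set
\[
y(w,S)=\frac{Z_H(S+w)}{Z_H(S)}.
\]
Sorting the matchings by what happens at $w$, we get
\begin{equation}\label{expand}
Z_H(S)=x_wZ_H(S+w)+\sum_{z\in\Gamma(w)\setminus S}Z_H(S+w+z),
\end{equation}
or equivalently,
\begin{equation}\label{rec}
\frac1{y(w,S)}=x_w+\sum_{z\in\Gamma(w)\setminus S}y(z,S+w).
\end{equation}
In particular, $0<y(w,S)\le1$.

\begin{Lemma}\label{ybounds}
If $w\notin S$ has exactly $i\ge1$ neighbors in $S$, then
\[
\frac13\le y(w,S)\le\frac3{6-i}.
\]
For $i=1,2,3$, the upper bound is $3/5$, $3/4$, $1$, respectively.
\end{Lemma}

\begin{proof}
The right-hand side of \eqref{rec} is at most $x_w+d(w)-1\le3$, which is the lower bound. Each $z$ in \eqref{rec} has the neighbor $w$ in $S+w$, so the lower bound applies to it. Hence the right-hand side is at least
\[
1+\frac{3-d(w)}2+\frac{d(w)-i}3\ge\frac{6-i}3.\qedhere
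\]
\end{proof}

Now fix a vertex $b$. For $b\notin S$ and $w\notin S+b$, the \emph{influence} of $w$ on $b$ is
\[
I(w,S)=y(b,S+w)-y(b,S).
\]
The recursion in the next lemma is the one behind the Christoffel--Darboux identity of Heilmann and Lieb \cite{HL}. As in the correlation decay argument of M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali \cite{BGKNT}, we estimate it two steps at a time.

\begin{Lemma}\label{influence}
Write $y=y(w,S)$, $y_z=y(z,S+w)$ and $\Gamma'=\Gamma(w)\setminus(S+b)$. Then
\begin{equation}\label{Irec}
I(w,S)=y\left(\mathbf 1_{w\sim b}\,y_b^2-\sum_{z\in\Gamma'}y_zI(z,S+w)\right).
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(a)] If $K\ge0$ and $I(z,S+w)\le K$ for all $z\in\Gamma'$, then $I(w,S)\ge-K(1-y)$.
\item[(b)] We always have $I(w,S)\le1/2$.
\item[(c)] Suppose that $w$ has a neighbor in $S$. Suppose also that $w\not\sim b$, or that $b$ has at most one neighbor in $S$. Then $I(w,S)\le1/3$.
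\end{itemize}
\end{Lemma}

\begin{proof}
Write $Z$ for $Z_H$, and put
\[
J(w,S)=Z(S)Z(S+w+b)-Z(S+w)Z(S+b)=Z(S)Z(S+w)I(w,S).
\]
Expand $Z(S)$ and $Z(S+b)$ at $w$ using \eqref{expand}. The terms with $x_w$ cancel, and we obtain
\[
J(w,S)=\mathbf 1_{w\sim b}\,Z(S+w+b)^2-\sum_{z\in\Gamma'}J(z,S+w).
\]
Division by $Z(S)Z(S+w)$ gives \eqref{Irec}. We shall repeatedly use that, by \eqref{rec},
\begin{equation}\label{ysum}
y\left(1+\sum_{z\in\Gamma(w)\setminus S}y_z\right)\le1.
\end{equation}

\medskip
\noindent(a) By \eqref{Irec} and \eqref{ysum}, we have $I(w,S)\ge-Ky\sum_{z\in\Gamma'}y_z\ge-K(1-y)$.

\medskip
\noindent(b) We use induction on the number of vertices outside $S$. By the induction hypothesis and (a), we have $I(z,S+w)\ge-(1-y_z)/2$ for each $z\in\Gamma'$. Hence
\begin{equation}\label{twostep}
I(w,S)\le y\left(\mathbf 1_{w\sim b}\,y_b^2+\sum_{z\in\Gamma'}\frac{y_z(1-y_z)}2\right).
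\end{equation}
Here $y_b^2\le(1+y_b)/2$ and $y_z(1-y_z)/2\le y_z/2$. The claim follows from \eqref{ysum}.

\medskip
\noindent(c) There are at most two terms in the parenthesis in \eqref{twostep}. Each $z\in\Gamma'$ satisfies
\[
\frac{y_z(1-y_z)}2\le\frac{y_z}3+\frac1{72}.
\]
If $w\sim b$, then $b$ has at most two neighbors in $S+w$. So $y_b\le3/4$ by Lemma~\ref{ybounds}, and therefore
\[
y_b^2\le\frac{y_b}3+\frac5{16}.
\]
Since $5/16+1/72<1/3$, the claim again follows from \eqref{ysum}.
\end{proof}

\section{Triangle-free graphs}\label{trianglefree}

\subsection{A vertex of degree two}

Let $H$ be triangle-free, and let $u$ be a vertex of degree $2$ with neighbors $a$ and $b$. Put
\[
g_a=y(a,\{u\}),\qquad g_b=y(b,\{u\}),\qquad g_{ab}=\frac{Z_H(\{u,a,b\})}{Z_H(\{u\})}.
\]
We shall be interested in
\[
C=g_{ab}-g_ag_b=g_aI(a,\{u\})
\]
and in
\begin{equation}\label{Theta}
\Theta=g_{ab}-\frac{g_a+g_b}2+\frac14=C+\left(g_a-\frac12\right)\left(g_b-\frac12\right).
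\end{equation}

\begin{Lemma}\label{corr}
\begin{itemize}
\item[(a)] We have $5/11\le g_a,g_b\le6/11$. Hence $|\Theta-C|\le1/484$.
\item[(b)] We have $C\le\min(g_a,g_b)^2/6$.
\item[(c)] If $u$ is the only common neighbor of $a$ and $b$, then $C\ge-0.067/3$.
\end{itemize}
\end{Lemma}

\begin{proof}
Throughout, $c$ denotes a neighbor of $a$ other than $u$, and $y_c=y(c,\{u,a\})$. There are at most two such vertices. Since $a\not\sim b$, we have $c\ne b$, and so $c\not\sim u$.

\medskip
\noindent(a) Lemma~\ref{ybounds} gives $y_c\le3/5$. Let $w\ne a$ be a neighbor of $c$. Then $w\not\sim a$, and $w\sim u$ only if $w=b$. Hence $y(w,\{u,a,c\})\le3/5$ if $w\ne b$, and $y(b,\{u,a,c\})\le3/4$ if $b\sim c$. A dangling edge contributes $1/2$ to the right-hand side of \eqref{rec}. Therefore
\[
\frac1{y_c}\le1+\frac35+\frac34<\frac{12}5.
\]
Thus $1/g_a-1$ is a sum of two numbers from $[5/12,3/5]$, each being some $y_c$ or $1/2$. This gives $11/6\le1/g_a\le11/5$. The same holds for $g_b$.

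\medskip
\noindent(b) Let $w\notin\{a,b\}$ be a neighbor of $c$. If $w\sim b$, then $c\not\sim b$, so $u$ is the only neighbor of $b$ in $\{u,a,c\}$. In any case, Lemma~\ref{influence}(c) gives $I(w,\{u,a,c\})\le1/3$. By Lemma~\ref{influence}(a), we get $I(c,\{u,a\})\ge-(1-y_c)/3$. Now \eqref{Irec} yields
\[
C=g_aI(a,\{u\})\le g_a^2\sum_c\frac{y_c(1-y_c)}3\le\frac{g_a^2}6.
\]
The roles of $a$ and $b$ can be exchanged.

\medskip
\noindent(c) Now $c\not\sim b$. Let $w\ne a$ be a neighbor of $c$, and write $y_w=y(w,\{u,a,c\})$. Let $z\notin\{u,a,c,b\}$ be a neighbor of $w$. If $z\sim b$, then $w\not\sim b$, so $u$ is the only neighbor of $b$ in $\{u,a,c,w\}$. Hence $I(z,\{u,a,c,w\})\le1/3$ by Lemma~\ref{influence}(c). Lemma~\ref{influence}(a) then gives
\[
I(w,\{u,a,c\})\ge-\frac{1-y_w}3.
\]
For all real $t$, we have $t(1-t)\le0.268\,t+0.134$. There are at most two choices of $w$, so \eqref{Irec} and \eqref{ysum} give
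\[
I(c,\{u,a\})\le\frac{y_c}3\sum_wy_w(1-y_w)\le\frac{0.268}3\,y_c\left(1+\sum_wy_w\right)\le\frac{0.268}3.
\]
One more application of Lemma~\ref{influence}(a) shows that
\[
C\ge-\frac{0.268}3\,g_a(1-g_a)\ge-\frac{0.067}3.\qedhere
\]
\end{proof}

\subsection{Taking the graph apart}

\begin{Lemma}\label{vertex}
Let $H$ be triangle-free, and let $u$ be a vertex of degree at most $2$. Then
\[
\ln\Phi(H)-\ln\Phi(H-u)\ge
\begin{cases}
-0.008&\text{if $u$ lies on a cycle,}\\
-0.00035&\text{otherwise.}
\end{cases}
\]
\end{Lemma}

\begin{proof}
If $d(u)=0$, then $Z_H=\frac52Z_{H-u}$. If $u$ has a single neighbor $a$, then
\[
Z_H=2Z_H(\{u\})+Z_H(\{u,a\})=2Z_{H-u}.
\]
In both cases $\Phi(H)=\Phi(H-u)$.

Let $d(u)=2$. With the notation above,
\begin{align}
Z_H&=Z_H(\{u\})\left(\frac32+g_a+g_b\right),\notag\\
Z_{H-u}&=Z_H(\{u\})\left(1+\frac{g_a+g_b}2+\frac{g_{ab}}4\right).\label{removed}
\end{align}
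Consequently,
\[
\frac{\Phi(H-u)}{\Phi(H)}=\frac85\cdot\frac{Z_{H-u}}{Z_H}=1+\frac25\cdot\frac{\Theta}{3/2+g_a+g_b}.
\]
Put $g=\min(g_a,g_b)$. By Lemma~\ref{corr}(a) and (b), the last term is at most
\[
\frac25\cdot\frac{1/484+g^2/6}{3/2+2g}.
\]
This is increasing for $g\in[5/11,6/11]$, and at $g=6/11$ it equals $5/627<0.008$.

If $u$ lies on no cycle, then $a$ and $b$ are in different components of $H-u$, so $C=0$. The last term is then at most
\[
\frac25\cdot\frac{1/484}{3/2+10/11}<0.00035.
\]
Since $\ln(1+t)\le t$, the lemma follows.
\end{proof}

A cubic graph has no vertex to which Lemma~\ref{vertex} applies, so there we begin by removing an edge.

\begin{Lemma}\label{edge}
If $G$ is a triangle-free cubic graph and $e$ is an edge of $G$, then
\[
\ln\Phi(G)-\ln\Phi(G-e)\ge-0.017.
\]
\end{Lemma}

\begin{proof}
Let $H$ be obtained by subdividing $e=ab$ with a new vertex $u$. Then $H$ is triangle-free, $u$ is the only common neighbor of $a$ and $b$, and $H-u=G-e$. We have $Z_G=Z_H(\{u\})(1+g_{ab})$. Together with \eqref{removed}, this gives
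\[
\frac{\Phi(G)}{\Phi(G-e)}=\frac54\cdot\frac{Z_G}{Z_{H-u}}=1+\frac{\Theta}{1+(g_a+g_b)/2+g_{ab}/4}.
\]
By Lemma~\ref{corr}(a) and (c), the denominator is at least $16/11$, and
\[
\Theta\ge-\frac{0.067}3-\frac1{484}>-0.0244.
\]
So the ratio exceeds $1-0.0168$, and $\ln(1-0.0168)>-0.017$.
\end{proof}

\begin{Prop}\label{tfree}
If $H$ is triangle-free, then
\begin{equation}\label{goal}
\ln\Phi(H)\ge-0.0059\,v(H)+0.0006\,h(H).
\end{equation}
\end{Prop}

\begin{proof}
Both sides are additive over components, so we may assume that $H$ is connected. Write $n=v(H)$ and $h=h(H)$.

Suppose first that $h\ge1$. Every nonempty induced subgraph of $H$ has a vertex of degree at most $2$, so we can delete all vertices one by one using Lemma~\ref{vertex}. The cycle rank drops by one when the deleted vertex lies on a cycle, and is unchanged otherwise. Initially it is
\[
\beta=e(H)-n+1=\frac{n-h}2+1.
\]
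Therefore
\begin{equation}\label{peel}
\ln\Phi(H)\ge-0.008\,\beta-0.00035\,(n-\beta)=-0.004175\,n+0.003825\,(h-2).
\end{equation}
This implies \eqref{goal} provided that $0.001725\,n+0.003225\,h\ge0.00765$. The latter is clear if $n\ge3$. If $n\le2$, it holds because $h\ge3$.

Now let $H$ be cubic, and let $e$ be an edge on a cycle. Then $H-e$ is connected and $h(H-e)=2$. By \eqref{peel} and Lemma~\ref{edge},
\[
\ln\Phi(H)\ge-0.004175\,n-0.017,
\]
which is at least $-0.0059\,n$ for $n\ge10$.

The triangle-free cubic graphs on at most $8$ vertices are $K_{3,3}$, the cube and the Wagner graph. Their sequences $(m_0,m_1,\dots)$ are
\[
(1,9,18,6),\qquad(1,12,42,44,9),\qquad(1,12,42,44,7),
\]
so they have $34$, $108$ and $106$ matchings. As $(16/5)^3<33$ and $(16/5)^4<105$, formula \eqref{cubicPhi} shows that $\Phi>1$ for all three.
\end{proof}

\section{Triangles and diamonds}\label{triangles}

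We now cut out a triangle or an induced diamond. In either case, a vertex with two neighbors inside the piece has one more edge, real or dangling, which we call its \emph{leg}. We sort the terms of $Z_H$ by the set of legs used, a dangling leg carrying the weight $1/2$. The remaining vertices of the piece are then matched inside it or left uncovered with weight $1$.

\begin{Lemma}\label{diamond}
If $D$ is an induced diamond in $H$, then
\[
\Phi(H)=\frac{125}{128}\,\Phi(H-D).
\]
\end{Lemma}

\begin{proof}
Suppose that $k$ of the two legs are real. If $i=0,1,2$ legs are used, then the rest of $D$ is a diamond, a triangle or an edge, respectively. It therefore has $8\cdot2^{-i}$ matchings.

So $D$ contributes a factor $8$, and each used leg contributes an extra factor $1/2$. Summing over the two states of a dangling leg gives $1+\frac12\cdot\frac12=\frac54$. A real leg acts as a new dangling edge of weight $1/2$ at its other endpoint. This is also true if the two legs have the same outer endpoint. Hence
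\[
Z_H=8\left(\frac54\right)^{2-k}Z_{H-D}.
\]
We have deleted $4$ vertices and $5+k$ edges, and $8\,(2/5)^4(5/4)^7=125/128$.
\end{proof}

\begin{Prop}\label{dfree}
Inequality \eqref{goal} holds for every $H$ that has no diamond subgraph.
\end{Prop}

\begin{proof}
We use induction on $v(H)$. By Proposition~\ref{tfree}, we may assume that $H$ contains a triangle $T$. Suppose that $k$ of its legs are real. As there is no diamond, their outer endpoints $a_1,\dots,a_k$ are distinct. Put $A=\{a_1,\dots,a_k\}$ and $H'=H-T$.

If $i=0,1,2,3$ legs are used, then the rest of $T$ has $4,2,1,1$ matchings, respectively. This number equals $4\cdot2^{-i}$, with an extra $1/2$ when $i=3$. The terms $4\cdot2^{-i}$ are summed as in Lemma~\ref{diamond}. In the extra term, every vertex of $A$ is matched into $T$, and the vertices outside $T\cup A$ have the same weight in $H$ and in $H'$. We get
\[
Z_H=4\left(\frac54\right)^{3-k}Z_{H'}+\frac12\left(\frac12\right)^{3-k}Z_{H'}(A).
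\]
Since $3$ vertices and $3+k$ edges were deleted, it follows that
\[
\frac{\Phi(H)}{\Phi(H')}=\frac{125}{128}\left(1+\frac\gamma8\right),\qquad\text{where}\quad\gamma=\left(\frac25\right)^{3-k}\frac{Z_{H'}(A)}{Z_{H'}}.
\]

The last fraction is the product of the ratios $y(a_i,\{a_1,\dots,a_{i-1}\})$, taken in $H'$. The vertex $a_i$ has degree at most $2$ in $H'$, and any vertex has at most $i$ neighbors in $\{a_1,\dots,a_i\}$. By \eqref{rec} and Lemma~\ref{ybounds},
\[
\frac1{y(a_i,\{a_1,\dots,a_{i-1}\})}\le\frac32+2\cdot\frac3{6-i},
\]
which is $27/10$, $3$, $7/2$ for $i=1,2,3$.

We have $h(H)-h(H')=3-2k$. So the induction step requires
\[
\ln\Phi(H')-\ln\Phi(H)\le3\cdot0.0059-0.0006\,(3-2k).
\]
This is verified by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
k&0&1&2&3\\ \hline
\text{lower bound on }\gamma&8/125&8/135&4/81&20/567\\
\text{upper bound on }\ln\Phi(H')-\ln\Phi(H)&0.0158&0.0164&0.0176&0.0194\\
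\text{required bound}&0.0159&0.0171&0.0183&0.0195
\end{array}
\]
The induction is complete.
\end{proof}

We can now establish Theorem~\ref{main}, which we recall.
\bigskip

\noindent\textbf{Theorem~\ref{main}.} \textit{Every cubic graph $G$ satisfies $\MM(G)\ge10^{v(G)/4}\exp(r(G)/40000)$. Moreover, $\MM(G)=10^{v(G)/4}$ if and only if every component of $G$ is a necklace.}

\begin{proof}
Consider a diamond $D$ in a component of $G$ other than $K_4$. It is induced, and its two vertices that are not tips have no neighbor outside $D$. Hence every triangle that meets $D$ is contained in $D$. It follows that distinct diamonds in such components are vertex-disjoint.

Delete all components isomorphic to $K_4$, and then delete the remaining diamonds one at a time. The resulting graph $H$ has $r=r(G)$ vertices and no diamond subgraph. By Lemma~\ref{diamond} and the value of $\Phi(K_4)$,
\[
\Phi(G)=\left(\frac{125}{128}\right)^{(v(G)-r)/4}\Phi(H).
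\]
Since $(16/5)^2\cdot125/128=10$, formula \eqref{cubicPhi} turns this into
\[
\MM(G)=10^{v(G)/4}\left(\frac{128}{125}\right)^{r/4}\Phi(H).
\]
Proposition~\ref{dfree} gives $\ln\Phi(H)\ge-0.0059\,r$. The inequality follows, because
\[
\frac14\ln\frac{128}{125}-0.0059>0.000029>\frac1{40000}.
\]

If $r=0$, then $\Phi(H)=1$ and $\MM(G)=10^{v(G)/4}$. Finally, $r=0$ holds exactly when every component is a necklace.
\end{proof}

\section{Necklaces and other activities}\label{necklaces}

The generating polynomials of matchings in a diamond, a triangle and an edge are $1+5\lambda+2\lambda^2$, $1+3\lambda$ and $1+\lambda$. Splitting the weight of each leg evenly between its endpoints, we obtain the transfer matrix of a diamond:
\[
B(\lambda)=\begin{pmatrix}
1+5\lambda+2\lambda^2&\sqrt\lambda\,(1+3\lambda)\\
\sqrt\lambda\,(1+3\lambda)&\lambda(1+\lambda)
\end{pmatrix}.
\]
Its rows and columns are indexed by $0$ and $1$, according to whether the corresponding leg is used. Thus
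\[
M(N_k,\lambda)=\operatorname{tr}B(\lambda)^k.
\]
The trace of $B(\lambda)$ is $1+6\lambda+3\lambda^2$, and its determinant is $2\lambda^3(\lambda-1)$. For $\lambda\ge1$, the eigenvalues are therefore $\Lambda=\Lambda(\lambda)$ and some $\Lambda'\in[0,\Lambda)$, with $\Lambda'=0$ only for $\lambda=1$.

\begin{proof}[Proof of Theorem~\ref{below}]
By Theorem~\ref{main}, Proposition~\ref{crossing} applies with $\lambda_0=1$. So the inequality is strict for all $0<\lambda<1$, unless $M(G,\lambda)=M(K_4,\lambda)^{v(G)/4}$ identically.

In the latter case, Theorem~\ref{main} shows that all components of $G$ are necklaces. As $\lambda\to\infty$, the matrix $B(\lambda)/\lambda^2$ tends to $\operatorname{diag}(2,1)$, so $N_k$ has $2^k+1$ perfect matchings. This is less than $3^k$ for $k\ge2$. Comparing leading coefficients, we see that every component is $N_1=K_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{above}]
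For $\lambda>1$, we have
\[
M(N_k,\lambda)=\Lambda^k+(\Lambda')^k>\Lambda^k,
\]
and $M(N_k,\lambda)^{1/k}\to\Lambda$ as $k\to\infty$. It remains to find $\lambda_1>1$ such that $M(G,\lambda)>\Lambda^{v(G)/4}$ whenever $1<\lambda\le\lambda_1$ and $G$ is a connected cubic graph that is not a necklace.

Let $P$ and $P'$ be the spectral projections of $B(\lambda)$ belonging to $\Lambda$ and $\Lambda'$. They depend continuously on $\lambda$, and
\[
\Lambda^{-j}B(\lambda)^j=P+(\Lambda'/\Lambda)^jP'.
\]
As $\lambda\downarrow1$, this tends to $B(1)/10=10^{-j}B(1)^j$, uniformly in $j\ge1$. The limit has positive entries. Put $\eta=10^{-6}$. We can thus choose $\lambda_1>1$ so that, for all $1\le\lambda\le\lambda_1$ and $j\ge1$,
\begin{equation}\label{uniform}
\Lambda^{-j}B(\lambda)^j\ge\exp(-\eta)\,10^{-j}B(1)^j\quad\text{entrywise},\qquad
\Lambda^{1/4}\le\exp(\eta)\,10^{1/4}.
\end{equation}

Suppose that $G$ has $k$ diamonds, and let $r=r(G)\ge1$, so that $v(G)=4k+r$. The diamonds form maximal chains. Each chain is attached by two end edges to vertices lying in no diamond, so there are at most $3r/2$ chains.

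Sort the matchings of $G$ by their intersection with the set of edges incident to these $r$ vertices. Suppose that the end edges of a chain of $j$ diamonds are in the states $\varepsilon,\varepsilon'\in\{0,1\}$. Then this chain, together with its end edges, contributes the factor
\[
\lambda^{(\varepsilon+\varepsilon')/2}\left(B(\lambda)^j\right)_{\varepsilon\varepsilon'}.
\]
Every other edge of the matching contributes $\lambda$. Since $\lambda\ge1$, we may compare term by term with the same expansion at activity $1$. Using \eqref{uniform} and Theorem~\ref{main}, we get
\begin{align*}
\frac{M(G,\lambda)}{\Lambda^k}&\ge\exp\left(-\frac{3\eta r}2\right)\frac{\MM(G)}{10^k}
\ge\exp\left(\frac r{40000}-\frac{3\eta r}2\right)10^{r/4}\\
&\ge\exp\left(\frac r{40000}-\frac{5\eta r}2\right)\Lambda^{r/4}>\Lambda^{r/4}.\qedhere
\end{align*}
\end{proof}

\section{Open problems}\label{problems}

Long necklaces do not stay optimal for all $\lambda>1$. Take two copies of $K_4$, subdivide one edge in each, and join the two new vertices. This cubic graph $G$ has $10$ vertices, and
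\[
M(G,3)=94^2+3\cdot34^2=12304<\left(23+\sqrt{421}\right)^{5/2}=\Lambda(3)^{10/4}.
\]

\begin{Prob}
Find the largest admissible $\lambda_1$ in Theorem~\ref{above}. Determine the infimum of $M(G,\lambda)^{1/v(G)}$ over cubic graphs for all $\lambda>1$.
\end{Prob}

Proposition~\ref{crossing} relies on the fact that $\nu_{K_4}$ has only two atoms. It would be useful to have a substitute in higher degrees.

\begin{Prob}
Let $G$ be a $d$--regular graph with $d\ge4$. If \eqref{clique} holds for $G$ at some activity, must it hold for $G$ at all smaller activities?
\end{Prob}

\end{document}
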